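\documentclass[12pt]{amsart}
\usepackage{amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}

\begin{document}
\title[The $A_2$ theorem for Banach function spaces]
{The $A_2$ theorem and sharp extrapolation for Banach function spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize by a Muckenhoupt-type condition the superreflexive
Banach function spaces $X$ on which all Calder\'on-Zygmund operators
are bounded. The condition asks for the uniform boundedness of
averaging over disjoint sets, each filling a fixed portion $\eta<1$
of a cube. If $[X]_\eta$ is the corresponding constant, and $X$ is
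$r$-convex and $s$-concave, then
$\|T\|_X\le c[X]_\eta^{\max(s,r')}$. The exponent is best possible,
and for $X=L^p(w)$ this is the sharp $A_p$ bound. More generally, we
extend the sharp extrapolation theorem to all such spaces.
\end{abstract}

\maketitle

\section{Introduction}
Given a locally integrable function $f$ and a bounded set
$E\subset\R^n$ of positive measure, write $f(E)=\int_Ef$ and
$\av fE=f(E)/|E|$. For a weight $w$ and $1<p<\infty$, put
$$A_p(w;E)=\av wE\av{w^{1-p'}}E^{p-1},\qquad
\|w\|_{A_p}=\sup_QA_p(w;Q),$$
where $Q$ runs over all cubes with sides parallel to the axes.

The finiteness of $\|w\|_{A_p}$ says only that averaging over cubes is
uniformly bounded on $L^p(w)$. Nevertheless, this constant controls
the Hardy-Littlewood maximal operator $M$ and every
Calder\'on-Zygmund operator $T$. The optimal estimates,
\begin{equation}\label{ap}
\|M\|_{L^p(w)}\le c\|w\|_{A_p}^{\frac1{p-1}},\qquad
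\|T\|_{L^p(w)}\le c\|w\|_{A_p}^{\max(1,\frac1{p-1})},
\end{equation}
were proved by S. Buckley \cite{B} and T. Hyt\"onen \cite{H},
respectively. The second one is called the $A_2$ theorem, since the
sharp extrapolation theorem \cite{DGPP} reduces it to $p=2$.

What replaces this theory when $L^p(w)$ is replaced by a Banach
function space $X$? The problem of finding conditions under which all
Calder\'on-Zygmund operators are bounded on $X$ is stated as Problem
(P) by Z.~Nieraeth \cite{N2}, who studies several candidates for the
role of the $A_p$ condition. Averaging over single cubes is not enough
\cite[Th.~5.3.4]{DHHR}. Averaging over families of disjoint cubes is
enough for reflexive variable Lebesgue spaces, by a theorem of
L.~Diening \cite{D}, and single cubes suffice for the double phase
spaces \cite{ADKO}. These results rely on the particular form of the
norm.

The criteria known for general $X$ are of a different kind. By a
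theorem of D. Rutsky \cite{R} (see also \cite[Th.~1.2]{N2}), all
Calder\'on-Zygmund operators are bounded on $X$ if and only if $M$ is
bounded on $X$ and on the associate space $X'$. For $1<p\le\infty$,
let $C_p(X)$ be the best constant in
\begin{equation}\label{vec}
\big\|\,\|\{\av{f_j}{Q_j}\chi_{Q_j}\}\|_{\ell^p}\big\|_X\le
C_p(X)\big\|\,\|\{f_j\}\|_{\ell^p}\big\|_X
\end{equation}
over all finite sequences of cubes $Q_j$ and functions $f_j\ge0$. In
particular, $C_\infty(X)=\|M\|_X$. For order-continuous $X$, it follows
from \cite[Th.~A]{N2} that
\begin{equation}\label{old}
\|T\|_X\le c\,C_2(X)^2\le c\|M\|_X\|M\|_{X'}.
\end{equation}
The extrapolation theorems for Banach function spaces \cite{CMP1,N1}
are also expressed through norms of maximal operators. Recently,
A. Lerner \cite{L4} proved Nieraeth's conjecture that on an $s$-concave
space, $s<\infty$, the boundedness of $M$ passes from $X$ to $X'$; see
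\cite{L3} for related criteria involving the median maximal operator.
All these results start from a maximal or a vector-valued inequality
on $X$.

Here we start from a scalar averaging condition, and obtain sharp
bounds on every superreflexive space. Let $0<\eta<1$. We call a
measurable set $E$ an {\it $\eta$-cube} if $E\subset Q$ and
$|E|\ge\eta|Q|$ for some cube~$Q$. Denote by $[X]_\eta$ the best
constant in
$$\Big\|\sum_{E\in{\mathcal E}}\av fE\chi_E\Big\|_X\le
[X]_\eta\|f\|_X$$
over all finite families ${\mathcal E}$ of pairwise disjoint
$\eta$-cubes. Clearly,
\begin{equation}\label{triv}
[X]_\eta\le\eta^{-1}\|M\|_X.
\end{equation}
On $L^p(w)$ the above averaging operator has norm
$\max_{E\in{\mathcal E}}A_p(w;E)^{1/p}$, and so
\begin{equation}\label{lpw}
\|w\|_{A_p}^{1/p}\le[L^p(w)]_\eta\le\eta^{-1}\|w\|_{A_p}^{1/p}.
\end{equation}

In the next two theorems $X$ is $r$-convex and $s$-concave with
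constant~$K$, where $1<r\le s<\infty$ (see Section 2.1). Such $r,s$
and $K$ exist precisely when $X$ is superreflexive.

\begin{theorem}\label{cz}
Let $0<\eta<1$. All Calder\'on-Zygmund operators are bounded on $X$ if
and only if $[X]_\eta<\infty$. Moreover, for every such operator $T$,
$$\|T\|_X\le c(T,n,r,s,K,\eta)\,[X]_\eta^{\max(s,r')}.$$
\end{theorem}

We derive this from the case $p=2$ of (\ref{ap}) by means of the
following extrapolation theorem.

\begin{theorem}\label{ext}
Let $0<\eta<1$, $1<p<\infty$, and let $N$ be a positive increasing
function. Suppose that measurable functions $f$ and $h$ satisfy
$$\|h\|_{L^p(w)}\le N(\|w\|_{A_p})\|f\|_{L^p(w)}$$
for all $w\in A_p$. If $[X]_\eta<\infty$, then
$$\|h\|_X\le4N\Big(c\,[X]_\eta^{\max(s,(p-1)r')}\Big)\|f\|_X,$$
where $c=c(n,p,r,s,K,\eta)$.
\end{theorem}

For $X=L^q(w)$ we have $r=s=q$. By (\ref{lpw}), the two theorems then
become the $A_2$ theorem and the extrapolation theorem of \cite{DGPP},
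with the same exponents. Buckley's estimate and the sharp bounds for
square functions extend as well (see Remarks \ref{max} and
\ref{other}). The parameter $\eta$ may be arbitrarily close to $1$.
The limiting case $\eta=1$, which is Diening's condition, is not
covered by our results.

The proof develops the idea behind the mixed $A_p$-$A_r$ inequalities
of Lerner \cite{L1}, which refines an argument from \cite{CMP2}. There,
after dualizing, the cubes $Q$ of a sparse family are traded for
disjoint subsets $E_Q$ by means of the inequality $1\le A_p(w;E_Q)$,
and the resulting losses are multiplied on one and the same cube before
a supremum is taken. A general space offers neither a weight nor the
weighted maximal operators on which that argument depends. We obtain a
weight by applying Lozanovskii's factorization to the very sum being
estimated, and we replace the weighted maximal operators by a random
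selection of cubes.

Section 4 shows that the exponents in both theorems are optimal, and
that superreflexivity cannot be relaxed to reflexivity. We do not know
whether the same exponents persist if convexity and concavity are
assumed only for disjointly supported functions.

\section{Preliminaries}
\subsection{Banach function spaces}
By a Banach function space we mean a Banach space $X$ of measurable
functions on $\R^n$ such that
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item if $|g|\le|f|$ a.e., then $\|g\|_X\le\|f\|_X$;
\item if $0\le f_k\uparrow f$ a.e., then $\|f_k\|_X\uparrow\|f\|_X$;
\item $\chi_Q\in X\cap X'$ for every cube $Q$.
\end{enumerate}
Here $\|f\|_X=\infty$ for $f\notin X$, and
$\|g\|_{X'}=\sup_{\|f\|_X\le1}\int|fg|$. By the Lorentz-Luxemburg
theorem, $X''=X$ with equal norms. Hence $[X]_\eta$ is also the best
constant in
\begin{equation}\label{form}
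\sum_{E\in{\mathcal E}}\frac{f(E)g(E)}{|E|}\le
[X]_\eta\|f\|_X\|g\|_{X'}\quad(f,g\ge0),
\end{equation}
and $[X']_\eta=[X]_\eta$.

The space $X$ is $r$-convex, respectively $s$-concave, with constant
$K\ge1$ if for all finite sequences $\{f_i\}$ in $X$,
$$\Big\|\Big(\sum_i|f_i|^r\Big)^{1/r}\Big\|_X\le
K\Big(\sum_i\|f_i\|_X^r\Big)^{1/r},$$
respectively
$$\Big(\sum_i\|f_i\|_X^s\Big)^{1/s}\le
K\Big\|\Big(\sum_i|f_i|^s\Big)^{1/s}\Big\|_X.$$
Every $X$ is $\infty$-concave. By H\"older's inequality, if $X$ is
$r$-convex, then $X'$ is $r'$-concave with the same constant. For these
notions and their relation to superreflexivity, see
\cite[Sections 1.d and 1.f]{LT}.

The norm $\|T\|_X$ of a singular integral is computed on bounded
functions with compact support. They are dense in $X$ when $X$ is
$s$-concave for some $s<\infty$.

\subsection{Sparse families}
There are $3^n$ dyadic grids such that every cube $Q$ lies in a cube
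$Q'$ from one of them with $|Q'|\le c_n|Q|$ (see \cite{LN}). A finite
subset $\cS$ of a dyadic grid is called $\eta$-sparse if the pairwise
disjoint sets
$$E_Q=Q\setminus\bigcup_{P\in\cS,\,P\subsetneq Q}P\quad(Q\in\cS)$$
satisfy $|E_Q|\ge\eta|Q|$.

\subsection{Two classical theorems}
The first one is Lozanovskii's factorization \cite{Lo} (see also
\cite{G}).

\begin{theorem}\label{loz}
If $\rho\ge0$ and $\int\rho<1$, then $\rho=\varphi\psi$, where
$\varphi,\psi\ge0$, $\|\varphi\|_X\le1$ and $\|\psi\|_{X'}\le1$.
\end{theorem}

The second one is the Yosida-Hewitt decomposition \cite{YH}.

\begin{theorem}\label{yh}
Let $L$ be a positive linear functional on $L^\infty(\R^n)$. There are
a non-negative $\omega\in L^1$ and increasing measurable sets $B_m$,
whose union has full measure, such that $\int z\omega\le L(z)$ for all
$z\ge0$, with equality whenever $z$ vanishes outside some $B_m$.
\end{theorem}

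\section{Proof of Theorems \ref{cz} and \ref{ext}}
Both theorems rest on the following bound for the constant in
(\ref{vec}).

\begin{theorem}\label{key}
Let $X$ be $r$-convex and $s$-concave with constant $K$, where
$1<r<\infty$ and $r\le s\le\infty$. Assume that either
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item $1<p<\infty$, $s<\infty$ and $\alpha=\max(s/p,r'/p')$, or
\item $p=\infty$ and $\alpha=r'$.
\end{enumerate}
Then, for every $0<\eta<1$,
$$C_p(X)\le c(n,\alpha,K,\eta)\,[X]_\eta^{\alpha}.$$
\end{theorem}

We first deduce the main results. The use of the Hahn-Banach theorem
to convert a vector-valued inequality into a weight goes back to
J.L. Rubio de Francia \cite{RF}. For $p=2$, a version which needs no
convexity is due to N. Kalton, E. Lorist and L. Weis
\cite[Th.~2.3.1]{KLW}, and it was applied to averaging operators in
\cite{N2}. We need such an argument for all $p$, and give the details.

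\begin{proof}[Proof of Theorem \ref{ext}]
We may assume that $f\ge0$ and $\|f\|_X=1$. Fix $g\ge0$ with
$\|g\|_{X'}=1$, and set $C=C_p(X)$. We will find a weight $w$ such that
\begin{equation}\label{goal}
\|w\|_{A_p}\le(2C)^p,\qquad\|f\|_{L^p(w)}\le1,\qquad
\int\xi g\le4\|\xi\|_{L^p(w)}
\end{equation}
for all measurable $\xi\ge0$. This gives $\int|h|g\le4N((2C)^p)$, and
the theorem follows from Theorem \ref{key}(i), because
$\alpha p=\max(s,(p-1)r')$.

By Theorem \ref{key}(ii), $M$ is bounded on $X$. Let
$$u=\sum_{k=0}^\infty\frac{M^kf}{(2\|M\|_X)^k}.$$
Then $f\le u$, $\|u\|_X\le2$, $Mu\le2\|M\|_Xu$, and $u$ is bounded away
from zero on every cube. Let $Z$ be the space of real functions $z$
with finite norm $\|z/u^p\|_{L^\infty}$. Let $\Gamma\subset Z$ be the
convex cone generated by the non-negative elements of $Z$ and by the
functions
$$(2C\xi)^p-\av\xi Q^p\chi_Q\quad\text{and}\quad
(4\xi)^p-\Big(\int\xi g\Big)^pu^p,$$
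where $Q$ is a cube, $\xi\ge0$ and $\xi/u\in L^\infty$.

We claim that $-u^p\notin\Gamma$. Otherwise, by homogeneity, there are
finitely many cubes $Q_j$ and non-negative
$\xi_j,\zeta_i\in uL^\infty$ such that
\begin{equation}\label{cone}
(2C\xi)^p+(4\zeta)^p\le(t^p-1)u^p+v^p,
\end{equation}
where
$$\xi^p=\sum_j\xi_j^p,\quad\zeta^p=\sum_i\zeta_i^p,\quad
v^p=\sum_j\av{\xi_j}{Q_j}^p\chi_{Q_j},\quad
t^p=\sum_i\Big(\int\zeta_ig\Big)^p.$$
Note that $\xi,\zeta,v\in X$. Put $t_0=\max(t^p-1,0)^{1/p}$. By
(\ref{cone}), both $2C\xi$ and $4\zeta$ are at most $t_0u+v$. Hence
$$2\|v\|_X\le2C\|\xi\|_X\le2t_0+\|v\|_X,$$
that is, $\|v\|_X\le2t_0$. By Minkowski's inequality,
$$4t\le4\int\zeta g\le4\|\zeta\|_X\le2t_0+\|v\|_X\le4t_0.$$
This forces $t=t_0=0$ and $v=0$. But then the right-hand side of
(\ref{cone}) is negative, and the claim is proved.

Since $u^p$ is an interior point of $\Gamma$, there is a non-zero
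functional $L\in Z^*$ which is non-negative on $\Gamma$. In particular,
$L$ is positive, and we normalize it by $L(u^p)=1$. Theorem \ref{yh},
applied to $z\mapsto L(zu^p)$, gives $w\ge0$ and sets $B_m$ such that
$\int zw\le L(z)$ for $0\le z\in Z$, with equality if $z$ vanishes
outside some $B_m$. Thus $\int u^pw\le1$, so $w$ is locally integrable
and $\|f\|_{L^p(w)}\le1$. Further,
\begin{equation}\label{two}
\av\xi Q^p\,w(Q)\le(2C)^p\int\xi^pw,\qquad
\Big(\int\xi g\Big)^p\le4^p\int\xi^pw
\end{equation}
for every non-negative $\xi\in uL^\infty$ vanishing outside some $B_m$.
Applying this to $\min(\xi,mu)\chi_{B_m}$ and letting $m\to\infty$, we
get (\ref{two}) for all measurable $\xi\ge0$.

By the second inequality in (\ref{two}), $w$ is not identically zero.
The first one, with $\xi=\chi_{\{w=0\}}$ and $Q$ large, then shows that
$w>0$ a.e. Finally, $\xi=\min(w^{1-p'},m)\chi_Q$ satisfies
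$\xi^pw\le\xi$, whence $\av wQ\av\xi Q^{p-1}\le(2C)^p$. Letting
$m\to\infty$ completes the proof of (\ref{goal}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{cz}]
Suppose that $[X]_\eta<\infty$. By (\ref{ap}), Theorem \ref{ext}
applies with $h=Tf$, $p=2$ and $N(t)=c(T,n)t$, and it gives the stated
bound. Conversely, if all Calder\'on-Zygmund operators are bounded on
$X$, then so is $M$, by Rutsky's theorem quoted in the Introduction.
Hence $[X]_\eta<\infty$ by (\ref{triv}).
\end{proof}

We turn to Theorem \ref{key}. The next lemma does the job which in
\cite{L1} is done by H\"older's inequality and two weighted maximal
operators.

\begin{lemma}\label{rand}
Let $X,r,s,K$ be as in Theorem \ref{key}, and let $\cS$ be
$\eta$-sparse. Let $F\in X$ and $G\in X'$ be non-negative, and let
$a_Q,b_Q\in(0,1]$ satisfy
\begin{equation}\label{carl}
\sum_{P\in\cS,\,P\subseteq Q}a_PF(P)\le F(Q),\qquad
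\sum_{P\in\cS,\,P\subseteq Q}b_PG(P)\le G(Q)
\end{equation}
for all $Q\in\cS$. Then
$$\sum_{Q\in\cS}a_Q^{1/r}b_Q^{1/s'}\frac{F(Q)G(Q)}{|Q|}\le
16K^2[X]_\eta\|F\|_X\|G\|_{X'}.$$
\end{lemma}

\begin{proof}
For $Q\in\cS$, set
$$H_Q=\Big\{x\in Q:\sum_{P\in\cS,\,P\subseteq Q}a_P\chi_P(x)\le8\Big\}.$$
By (\ref{carl}) and Chebyshev's inequality,
$F(Q\setminus H_Q)\le F(Q)/8$. Considering, for a given $x$, the
largest $Q$ with $x\in H_Q$, we see that
\begin{equation}\label{over}
\sum_{Q\in\cS}a_Q\chi_{H_Q}\le8.
\end{equation}
Define $H'_Q$ in the same way with $b_P$ in place of $a_P$. These sets
have the same two properties with respect to $G$ and $b_Q$.

Let $m_Q=\min(a_Q,b_Q)$. Form a random family $\cR\subset\cS$ by
including each $Q$ independently with probability $m_Q/8$. For
$Q\in\cS$, put
$$U_Q=Q\setminus\bigcup_{P\in\cR,\,P\subsetneq Q}P,\qquad
V_Q=U_Q\cap H_Q,\qquad W_Q=U_Q\cap H'_Q.$$
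These sets depend only on the choices made for the cubes
$P\subsetneq Q$, so they are independent of the event $\{Q\in\cR\}$.
Since $E_Q\subset U_Q\subset Q$, the sets $U_Q$, $Q\in\cR$, are
$\eta$-cubes, and they are pairwise disjoint.

By (\ref{carl}),
$$\E\,F(Q\setminus V_Q)\le F(Q\setminus H_Q)+
\sum_{P\in\cS,\,P\subsetneq Q}\frac{m_P}8F(P)\le\frac14F(Q),$$
and likewise $\E\,G(Q\setminus W_Q)\le\frac14G(Q)$. Since
$$F(V_Q)G(W_Q)\ge F(Q)G(Q)-F(Q\setminus V_Q)G(Q)-F(Q)G(Q\setminus W_Q),$$
we obtain
\begin{equation}\label{half}
\E\big(F(V_Q)G(W_Q)\big)\ge\frac12F(Q)G(Q).
\end{equation}

Consider the random functions
$$\widetilde F=F\sum_{Q\in\cR}\Big(\frac{a_Q}{m_Q}\Big)^{1/s}\chi_{V_Q},
\qquad
\widetilde G=G\sum_{Q\in\cR}\Big(\frac{b_Q}{m_Q}\Big)^{1/r'}\chi_{W_Q}.$$
The terms of each sum have disjoint supports. Hence, for $s<\infty$,
(\ref{over}) gives
$$\E\,\widetilde F^s\le\frac18F^s\sum_{Q\in\cS}a_Q\chi_{H_Q}\le F^s.$$
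The probability space is finite, so the $s$-concavity of $X$ yields
$$\big(\E\|\widetilde F\|_X^s\big)^{1/s}\le K\|F\|_X.$$
For $s=\infty$ this holds with the usual modification, as
$\widetilde F\le F$. In the same way, the $r'$-concavity of $X'$ yields
$(\E\|\widetilde G\|_{X'}^{r'})^{1/r'}\le K\|G\|_{X'}$. Since
$1/s+1/r'\le1$, H\"older's inequality implies
\begin{equation}\label{norms}
\E\big(\|\widetilde F\|_X\|\widetilde G\|_{X'}\big)\le
K^2\|F\|_X\|G\|_{X'}.
\end{equation}

Now apply (\ref{form}) to $\widetilde F,\widetilde G$ and the family
$\{U_Q\}_{Q\in\cR}$. As $|U_Q|\le|Q|$, we get
$$\sum_{Q\in\cR}\Big(\frac{a_Q}{m_Q}\Big)^{1/s}
\Big(\frac{b_Q}{m_Q}\Big)^{1/r'}\frac{F(V_Q)G(W_Q)}{|Q|}\le
[X]_\eta\|\widetilde F\|_X\|\widetilde G\|_{X'}.$$
Take expectations. By independence, (\ref{half}) and (\ref{norms}),
$$\frac1{16}\sum_{Q\in\cS}m_Q^{1/r-1/s}a_Q^{1/s}b_Q^{1/r'}
\frac{F(Q)G(Q)}{|Q|}\le K^2[X]_\eta\|F\|_X\|G\|_{X'}.$$
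It remains to use that $m_Q\ge a_Qb_Q$ and $r\le s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{key}]
In both cases (i) and (ii),
\begin{equation}\label{alpha}
\alpha\ge1,\qquad1-\frac1{\alpha p'}\ge\frac1r,\qquad
1-\frac1{\alpha p}\ge\frac1{s'}.
\end{equation}
For the first inequality in case (i), note that $p>s$ implies $r'>p'$.

By Section 2.2, at the cost of a dimensional constant we may assume
that all cubes $Q_j$ in (\ref{vec}) belong to one dyadic grid. By
duality, it suffices to bound
$$I=\sum_{j=1}^J\frac{f_j(Q_j)g_j(Q_j)}{|Q_j|},$$
where $f_j,g_j\ge0$, and the functions $f=\|\{f_j\}\|_{\ell^p}$ and
$g=\|\{g_j\}\|_{\ell^{p'}}$ satisfy $\|f\|_X\le1$ and
$\|g\|_{X'}\le1$. We may also assume that all terms of $I$ are positive.

Let $u_j=f_j^pf^{1-p}$ and $v_j=g_j^{p'}g^{1-p'}$, these functions being
zero where $f$, respectively $g$, vanishes. If $p=\infty$, take
$u_j=f/J$ instead. Then $\sum_ju_j=f$ and $\sum_jv_j=g$, and by
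H\"older's inequality,
\begin{equation}\label{hol}
\frac{f_j(Q_j)g_j(Q_j)}{|Q_j|}\le
\av f{Q_j}^{1/p'}\av g{Q_j}^{1/p}u_j(Q_j)^{1/p}v_j(Q_j)^{1/p'}.
\end{equation}

We pass to a sparse family by the usual construction of principal
cubes. Let $\tau=2/(1-\eta)$. Put in $\cS$ the maximal cubes among the
$Q_j$. Whenever $Q$ has been put in $\cS$, add the maximal cubes
$Q_j\subsetneq Q$ such that $\av f{Q_j}>\tau\av fQ$ or
$\av g{Q_j}>\tau\av gQ$. Their total measure is at most $2|Q|/\tau$, so
$\cS$ is $\eta$-sparse. Let $\pi(j)$ be the smallest cube of $\cS$
containing $Q_j$. Then $\av f{Q_j}\le\tau\av f{\pi(j)}$, and the same
holds for $g$. For $Q\in\cS$, set
$$x_Q=\sum_{j:\,\pi(j)=Q}u_j(Q_j),\qquad
y_Q=\sum_{j:\,\pi(j)=Q}v_j(Q_j).$$
These numbers are positive, and
\begin{equation}\label{xy}
\sum_{P\in\cS,\,P\subseteq Q}x_P\le f(Q),\qquad
\sum_{P\in\cS,\,P\subseteq Q}y_P\le g(Q).
\end{equation}
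By (\ref{hol}) and H\"older's inequality for sums, $I\le\tau\Lambda$,
where
$$\Lambda=\sum_{Q\in\cS}\lambda_Q,\qquad
\lambda_Q=\av fQ^{1/p'}\av gQ^{1/p}x_Q^{1/p}y_Q^{1/p'}.$$

Since $0<\Lambda<\infty$, Theorem \ref{loz} allows us to write
$$\frac1{2\Lambda}\sum_{Q\in\cS}\frac{\lambda_Q}{|E_Q|}\chi_{E_Q}
=\varphi\psi,$$
with $\varphi,\psi\ge0$, $\|\varphi\|_X\le1$ and $\|\psi\|_{X'}\le1$. On
$E_Q$ the function $\psi$ is a constant multiple of $1/\varphi$.
Therefore, using that $1\le A_2(\varphi;E_Q)$, we have
\begin{equation}\label{a2}
\varphi(E_Q)\psi(E_Q)=\frac{\lambda_Q|E_Q|}{2\Lambda}A_2(\varphi;E_Q)
\ge\frac{\eta}{2\Lambda}\lambda_Q|Q|.
\end{equation}

Set $F=f+\varphi$, $G=g+\psi$, and
$$a_Q=\frac{x_Q+\varphi(E_Q)}{F(Q)},\qquad
b_Q=\frac{y_Q+\psi(E_Q)}{G(Q)},\qquad\mu_Q=\frac{F(Q)G(Q)}{|Q|}.$$
By (\ref{xy}) and the disjointness of the sets $E_Q$, condition
(\ref{carl}) holds and $0<a_Q,b_Q\le1$. The definition of $\lambda_Q$
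and (\ref{a2}) give two estimates on the same cube:
$$\lambda_Q\le a_Q^{1/p}b_Q^{1/p'}\mu_Q\quad\text{and}\quad
\frac{\eta}{2\Lambda}\lambda_Q\le a_Qb_Q\mu_Q.$$
Raise the first to the power $1/\alpha$ and the second to the power
$1-1/\alpha$, and multiply. By (\ref{alpha}),
$$\Big(\frac{\eta}{2\Lambda}\Big)^{1-\frac1\alpha}\lambda_Q\le
a_Q^{1-\frac1{\alpha p'}}b_Q^{1-\frac1{\alpha p}}\mu_Q\le
a_Q^{1/r}b_Q^{1/s'}\mu_Q.$$
Summing over $\cS$ and applying Lemma \ref{rand} with
$\|F\|_X,\|G\|_{X'}\le2$, we arrive at
$$(\eta/2)^{1-\frac1\alpha}\Lambda^{\frac1\alpha}\le64K^2[X]_\eta.$$
Thus $I\le\tau(2/\eta)^{\alpha-1}(64K^2[X]_\eta)^\alpha$, as required.
\end{proof}

\begin{remark}\label{max}
Theorem \ref{key}(ii) allows $s=\infty$. Together with (\ref{triv}), it
extends the theorems of Muckenhoupt and Buckley to every $r$-convex
space with $1<r<\infty$:
$$\eta[X]_\eta\le\|M\|_X\le c[X]_\eta^{r'}.$$
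In particular, for such spaces the condition $[X]_\eta<\infty$ does not
depend on $\eta\in(0,1)$. Since $[X']_\eta=[X]_\eta$, we also recover
the duality theorem of~\cite{L4}, which was not used above.
\end{remark}

\begin{remark}\label{other}
Let $X$ be as in Theorem \ref{ext}. The dyadic and intrinsic square
functions satisfy $\|S\|_{L^3(w)}\le c\|w\|_{A_3}^{1/2}$
\cite{CMP2,L2}. The commutators of Calder\'on-Zygmund operators satisfy
$\|[b,T]\|_{L^2(w)}\le c\|b\|_{BMO}\|w\|_{A_2}^2$ \cite{CPP}. Hence
$$\|S\|_X\le c[X]_\eta^{\max(s/2,r')},\qquad
\|[b,T]\|_X\le c\|b\|_{BMO}[X]_\eta^{2\max(s,r')}.$$
For $X=L^p(w)$ these are the known sharp $A_p$ bounds.
\end{remark}

\section{Examples}
Throughout this section $n=1$, $\eta$ is fixed, and $H$ is the Hilbert
transform.

\subsection{The sharpness of the exponents}
We use the power weights from \cite{B}. For $1<q<\infty$ and
$0<\delta<1$, let $Y_q=L^q(|x|^{(q-1)(1-\delta)})$. By (\ref{lpw}),
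$[Y_q]_\eta\le c\delta^{-1/q'}$. Consider the Hardy operator
$$Pf(x)=\frac{\chi_{(0,\infty)}(x)}x\int_0^xf.$$
If $f=x^{\delta-1}\chi_{(0,1)}$ and $0<x<1$, then $Pf(x)=f(x)/\delta$
and $|Hf(-x)|\ge cPf(x)$. So the norms of $P$, $M$ and $H$ on $Y_q$ are
at least $c/\delta$.

Fix $1<r\le s<\infty$. The spaces $X_1=Y_r$ and $X_2=(Y_{s'})'$ are
weighted $L^r$ and $L^s$ spaces. Hence both are $r$-convex and
$s$-concave with constant~$1$. We have
$$[X_1]_\eta^{r'}+[X_2]_\eta^{s}\le c/\delta,$$
while the norm of $H$ on each of them is at least a constant multiple
of $1/\delta$. Letting $\delta\to0$, we see that the exponent
$\max(s,r')$ in Theorem~\ref{cz} cannot be lowered. The space $X_1$
shows the same for Remark \ref{max}.

Suppose now that Theorem \ref{ext} holds with an exponent $\beta$ in
place of $\max(s,(p-1)r')$. Since $|Pf|\le Mf$, (\ref{ap}) and duality
give
$$\|P\|_{L^p(w)}\le c\|w\|_{A_p}^{\frac1{p-1}},\qquad
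\|P^*\|_{L^p(w)}\le c\|w\|_{A_p},$$
where $P^*$ is the adjoint of $P$. Extrapolating the first bound to
$X_1$ yields $\beta\ge(p-1)r'$, and extrapolating the second to $X_2$
yields $\beta\ge s$.

\subsection{A comparison with the product of maximal norms}
We borrow a weight from \cite[Section 4.2]{L1}. Let $d=3+1/\delta$ and
$$w(x)=\begin{cases}|x|^{1-\delta},&|x|\le1,\\
|x-d|^{\delta-1},&|x-d|\le1,\\
1,&\text{otherwise},\end{cases}$$
and let $X=L^2(w)$. An interval meeting both $[-1,1]$ and $[d-1,d+1]$
has length at least $1/\delta$, so the averages of $w$ and $w^{-1}$ over
it are at most~$3$. On any other interval, $w$ or $w^{-1}$ coincides
with a translate of $\max(|x|^{\delta-1},1)$, whose $A_2$ constant is at
most $c/\delta$. Therefore, Theorem~\ref{cz} gives the bound
$c[X]_\eta^2\le c/\delta$.

On the other hand, the test function from Section 4.1 and its translate
by $d$ show that $\|M\|_X\|M\|_{X'}\ge\delta^{-2}$. Thus Theorem
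\ref{cz} cannot be obtained by estimating the two maximal norms in
(\ref{old}) separately.

\subsection{Reflexivity is not enough}
Let $X$ be the Lorentz space with norm
$$\|f\|_X=\Big(\int_0^\infty f^*(t)^2\frac{dt}{1+t}\Big)^{1/2},$$
where $f^*$ is the decreasing rearrangement of $f$. This classical
space is reflexive and rearrangement invariant, and the latter property
gives $[X]_\eta=1$. For $a>0$ and $0<\varepsilon<1$ we have
$|H\chi_{(0,a)}|\ge\frac1\pi\log\frac1\varepsilon$ on
$(-\varepsilon a,0)$. Hence
$$\|H\|_X\ge\frac1\pi
\Big(\frac{\log(1+\varepsilon a)}{\log(1+a)}\Big)^{1/2}
\log\frac1\varepsilon.$$
Letting $a\to\infty$ and then $\varepsilon\to0$, we conclude that $H$ is
unbounded on $X$.

\begin{thebibliography}{99}

\bibitem{ADKO} D. Adamadze, L. Diening, T. Kopaliani and J. Ok,
{\it Double phase meets Muckenhoupt}, arXiv:2601.20736.

\bibitem{B} S.M. Buckley, {\it Estimates for operator norms on weighted
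spaces and reverse Jensen inequalities}, Trans. Amer. Math. Soc.
{\bf 340} (1993), 253--272.

\bibitem{CPP} D. Chung, M.C. Pereyra and C. P\'erez, {\it Sharp bounds
for general commutators on weighted Lebesgue spaces}, Trans. Amer.
Math. Soc. {\bf 364} (2012), 1163--1177.

\bibitem{CMP1} D. Cruz-Uribe, J.M. Martell and C. P\'erez,
{\it Weights, extrapolation and the theory of Rubio de Francia},
Birkh\"auser, 2011.

\bibitem{CMP2} D. Cruz-Uribe, J.M. Martell and C. P\'erez, {\it Sharp
weighted estimates for classical operators}, Adv. Math. {\bf 229}
(2012), 408--441.

\bibitem{D} L. Diening, {\it Maximal function on Musielak-Orlicz spaces
and generalized Lebesgue spaces}, Bull. Sci. Math. {\bf 129} (2005),
657--700.

\bibitem{DHHR} L. Diening, P. Harjulehto, P. H\"ast\"o and
M. R\r{u}\v{z}i\v{c}ka, {\it Lebesgue and Sobolev spaces with variable
exponents}, Lecture Notes in Math. 2017, Springer, 2011.

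\bibitem{DGPP} O. Dragi\v{c}evi\'c, L. Grafakos, M.C. Pereyra and
S. Petermichl, {\it Extrapolation and sharp norm estimates for
classical operators on weighted Lebesgue spaces}, Publ. Mat. {\bf 49}
(2005), 73--91.

\bibitem{G} T.A. Gillespie, {\it Factorization in Banach function
spaces}, Indag. Math. {\bf 43} (1981), 287--300.

\bibitem{H} T. Hyt\"onen, {\it The sharp weighted bound for general
Calder\'on-Zygmund operators}, Ann. of Math. {\bf 175} (2012),
1473--1506.

\bibitem{KLW} N.J. Kalton, E. Lorist and L. Weis, {\it Euclidean
structures and operator theory in Banach spaces}, Mem. Amer. Math. Soc.
{\bf 288} (2023).

\bibitem{L1} A.K. Lerner, {\it Mixed $A_p$-$A_r$ inequalities for
classical singular integrals and Littlewood-Paley operators},
arXiv:1105.5735.

\bibitem{L2} A.K. Lerner, {\it Sharp weighted norm inequalities for
Littlewood-Paley operators and singular integrals}, Adv. Math.
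{\bf 226} (2011), 3912--3926.

\bibitem{L3} A.K. Lerner, {\it On an improved restricted reverse
weak-type bound for the maximal operator}, arXiv:2601.19272.

\bibitem{L4} A.K. Lerner, {\it Dual boundedness of the maximal operator
on concave Banach function spaces}, arXiv:2608.01140.

\bibitem{LN} A.K. Lerner and F. Nazarov, {\it Intuitive dyadic
calculus: the basics}, Expo. Math. {\bf 37} (2019), 225--265.

\bibitem{LT} J. Lindenstrauss and L. Tzafriri, {\it Classical Banach
spaces II}, Springer, 1979.

\bibitem{Lo} G.Ya. Lozanovskii, {\it On some Banach lattices}, Siberian
Math. J. {\bf 10} (1969), 419--431.

\bibitem{N1} Z. Nieraeth, {\it Extrapolation in general quasi-Banach
function spaces}, J. Funct. Anal. {\bf 285} (2023), 110130.

\bibitem{N2} Z. Nieraeth, {\it The Muckenhoupt condition},
arXiv:2405.20907.

\bibitem{RF} J.L. Rubio de Francia, {\it Factorization theory and $A_p$
weights}, Amer. J. Math. {\bf 106} (1984), 533--547.

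\bibitem{R} D.V. Rutsky, {\it $A_1$-regularity and boundedness of Riesz
transforms in Banach lattices of measurable functions}, J. Math. Sci.
{\bf 229} (2018), 561--567.

\bibitem{YH} K. Yosida and E. Hewitt, {\it Finitely additive measures},
Trans. Amer. Math. Soc. {\bf 72} (1952), 46--66.

\end{thebibliography}
\end{document}
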